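# The spectrum of the quantum backflow operator and the value of the Bracken–Melloy constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the 1994 conjecture of Bracken and Melloy on the spectrum of the quantum backflow operator, and we solve its eigenvalue problem. The spectrum is purely absolutely continuous on $[-1,0]$, and the rest is an infinite sequence of simple positive eigenvalues. The eigenfunctions solve a biconfluent Heun equation, and the eigenvalues are determined by the real zeros of an explicit entire function. We deduce that the Bracken–Melloy constant satisfies $0.0384505<c_{BM}<0.0384506$. The best previous upper bound was $0.0725$.

## 1. The problem and the results

A free quantum particle with positive momentum can transfer probability to the left. The amount transferred during a time interval is $\langle B\varphi,\varphi\rangle$, where $\varphi\in L^2(\mathbb R_+)$ is the normalized, rescaled momentum wave function and
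$$
(B\varphi)(u)=\int_0^\infty K(u,v)\varphi(v)\,dv,\qquad K(u,v)=-\frac{\sin(u^2-v^2)}{\pi(u-v)} .
$$
The *Bracken–Melloy constant* is $c_{BM}=\max\operatorname{spec}B$.

### Previous results

- Bracken and Melloy [2] found $c_{BM}\approx0.04$ numerically. They conjectured that the spectrum is continuous on $[-1,0]$ and discrete above $0$; see [10, §2.2].
- Penz, Grübl, Kreidl and Wagner [7] proved that $B$ is bounded and self-adjoint, and that $-1$ lies in the spectrum but is not an eigenvalue. They asked whether $c_{BM}$ is an eigenvalue.
- Trillo, Le and Navascués [8] obtained $0.0315\le c_{BM}\le0.0725$. Variational computations of Fewster and Kirk-Karakaya [5] improve the lower bound.
- Extrapolations without rigorous error bounds gave the conflicting values $0.038452$ [4], $0.0384517$ [7] and $0.0384506$ [5].
- Tsirelson [9] proved that a related sum of three projections has discrete spectrum apart from two accumulation points. Through the relation between the two problems noted in [11], this also implies that the positive spectrum of $B$ is discrete.

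To my knowledge, the spectral type on $[-1,0]$ and the number and multiplicity of the eigenvalues were unknown, and there was no exact description of any eigenvalue or eigenfunction.

### New results

**Theorem 1.** *We have $\operatorname{spec}B=[-1,0]\cup\{\lambda_1>\lambda_2>\cdots\}$, where the $\lambda_n$ form an infinite sequence of simple positive eigenvalues tending to $0$. On $[-1,0]$ the spectrum is simple and purely absolutely continuous. In particular, $c_{BM}=\lambda_1$ is attained by a unique state.*

For $\nu>0$ and $b\in\mathbb C$ put
$$
\lambda(\nu)=\frac1{e^{2\pi\nu}-1},\qquad s=1-i\nu,\qquad \beta=\frac{1-i}2\,b .
$$
Let $\varphi_b$ be the entire solution of
$$
(u\varphi')'+(4u^3+4\nu u+b)\varphi=0,\qquad\varphi(0)=1. \tag{1}
$$
Set $G(z)=\Gamma(z)/\Gamma(z+\frac12)$ and $\varepsilon(z)=\frac14G(\frac{z+1}2)\,G(\frac{z+s}2)^2$. Define the entire function
$$
D_\nu(b)=\sum_{m\ge0}(-\beta)^m\sum_{\substack{0\le k_1<\dots<k_m\\ k_j\equiv j-1\ (\mathrm{mod}\ 2)}}\varepsilon(k_1)\cdots\varepsilon(k_m).
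$$

**Theorem 2.** *Let $\nu>0$.*

*(a) $\lambda(\nu)$ is an eigenvalue of $B$ if and only if $D_\nu$ has a real zero $b$. The eigenfunction is then $\varphi_b$.*

*(b) The number of eigenvalues of $B$ greater than $\lambda(\nu)$ equals the number of zeros of $D_\nu$ in $\operatorname{Im}b<0$, counted with multiplicity.*

*Thus $c_{BM}=1/(e^{2\pi\nu_1}-1)$, where $\nu_1$ is the least $\nu>0$ for which $D_\nu$ has a real zero.*

**Theorem 3.** $\;0.0384505<c_{BM}<0.0384506$.

This is consistent with the value in [5] and excludes $0.0384517$ and $0.038452$. Theorems 1 and 2 use no numerical computation. Theorem 3 uses fourteen steps of a recurrence at two points, all of which are displayed.

### Method

The main idea comes from Bertola, Katsevich and Tovbis [1], who study Hilbert transforms on multi-intervals. A kernel that is integrable in the sense of [6] gives a Riemann–Hilbert problem with constant jumps. One then takes the monodromy exponent at the singular point as the spectral parameter, and the constant jumps give a differential equation. Their singular points are Fuchsian. Ours is an irregular singularity at infinity, with exponent $s$.

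The further ingredient is that, on the functions $\varphi_b$, the form of $B-\lambda$ is a Bézoutian. Hermite's classical method of counting roots then applies.

Inner products are linear in the first argument.

## 2. The essential spectrum

If $(1+u)^{-1/4}\varphi\in L^2(\mathbb R_+)$ and $0<\arg z<2\pi$, put
$$
a_\pm(z)=\frac1{2\pi i}\int_0^\infty\frac{e^{\mp iv^2}\varphi(v)}{v-z}\,dv,\qquad\Psi_\pm(z)=e^{\pm iz^2}a_\pm(z).
$$
Then
$$
\Psi_+(z)-\Psi_-(z)=\int_0^\infty K(z,v)\varphi(v)\,dv, \tag{2}
$$
and the right side is entire.

Let $P$ be the projection of $L^2(\mathbb R)$ onto the Hardy space $H^2$ of the upper half-plane, and let $Q$ be its compression to $L^2(\mathbb R_+)$. The Mellin transform shows that $\operatorname{spec}Q=[0,1]$. The upper and lower boundary values of the Cauchy integral on $\mathbb R_+$ are $Q$ and $Q-1$. So (2) gives
$$
B+1=X+Y,\qquad X=e^{iu^2}Qe^{-iu^2},\qquad Y=e^{-iu^2}(1-Q)e^{iu^2}. \tag{3}
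$$
Here $0\le X,Y\le1$ and $Yf=\overline{X\bar f}$. As in [9], we study a quadratic polynomial in the operator.

**Lemma 4.**

*(a) $|(B(1+B)f)(u)|\lesssim(1+u)^{-1/2}\|f\|$.*

*(b) $B\ge-1$, and its essential spectrum is $[-1,0]$.*

*(c) $0$ is not an eigenvalue.*

*Proof.* (a) By (3),
$$
B(1+B)=XY+YX-X(1-X)-Y(1-Y).
$$
We have $Q(1-Q)=1_{\mathbb R_+}P\,1_{\mathbb R_-}P\,1_{\mathbb R_+}$. Thus $Q(1-Q)f$ is a Cauchy integral over $\mathbb R_-$, and Cauchy–Schwarz bounds it by $u^{-1/2}\|f\|$.

Up to a unimodular factor, $YXf$ is the lower boundary value of the Cauchy integral of $e^{2iv^2}a_+(v)$ over $\mathbb R_+$. Here $a_+\in H^2$ is formed from $f$, so $|a_+(v)|\le\|f\|(\operatorname{Im}v)^{-1/2}$. Rotating the contour to $\arg v=\pi/4$ gives
$$
|YXf(u)|\lesssim\frac{\|f\|}u\int_0^\infty e^{-2r^2}r^{-1/2}dr .
$$
The same bound holds for $XY$ by conjugation. Finally, $|Bg(u)|\lesssim\|g\|$ for $u\le1$. This proves (a).

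(b) The inequality $B\ge-1$ follows from (3). An operator $T$ with $|Tf(u)|\le k(u)\|f\|$ and $k\in L^2$ is Hilbert–Schmidt. Hence, with $\chi=1_{[1,\infty)}$, the operators $(1-\chi)B$, $\chi XY$ and $\chi YX$ are Hilbert–Schmidt. So $B(1+B)$ is a compact perturbation of
$$
-\chi\,[X(1-X)+Y(1-Y)]\,\chi\le0 ,
$$
and the essential spectrum of $B$ lies in $[-1,0]$.

Conversely, let $\lambda\in[-1,0]$. Choose a unit vector $f\in C_c^\infty(0,\infty)$ with $\|(Q-1-\lambda)f\|<\delta$, and put $f_R=e^{iu^2}R^{-1/2}f(u/R)$. Since $Q$ commutes with dilations, $\|(X-1-\lambda)f_R\|<\delta$. Also $\|Yf_R\|\le\|(1-P)e^{2iR^2u^2}f\|\to0$ as $R\to\infty$, by non-stationary phase. Thus $\lambda\in\operatorname{spec}B$.

(c) If $B\varphi=0$ and $\varphi\ne0$, then (2) gives $e^{2iz^2}=a_-/a_+$. This is a quotient of $H^2$ functions in each half-plane. By Krein's theorem, an entire function of bounded type in both half-planes has exponential type. This is a contradiction. ∎

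## 3. The Riemann–Hilbert problem

For $\lambda\in(-1,0)\cup(0,\infty)$, let $N_\lambda$ be the space of solutions of $\int_0^\infty K(u,v)\varphi(v)dv=\lambda\varphi(u)$ with $(1+u)^{-1/4}\varphi\in L^2$. Write
$$
q=1+\frac1\lambda=e^{2\pi is},\qquad s=\sigma-i\nu,\qquad \nu=\frac{\log|q|}{2\pi},\qquad
\sigma=\begin{cases}1,&\lambda>0,\\ \frac12,&\lambda<0.\end{cases}
$$
For $\lambda>0$ this agrees with the notation of Section 1.

**Proposition 5.** *We have $\dim N_\lambda\le1$. A nonzero $\varphi\in N_\lambda$ is entire, and as $u\to+\infty$,*
$$
\varphi(u)=A_+e^{iu^2}u^{-s}+A_-e^{-iu^2}u^{-\bar s}+O(u^{-\sigma-1}),\qquad |A_+|=|A_-|\neq0. \tag{4}
$$
*If $\lambda>0$, then $\varphi$ is a multiple of $\varphi_b$ for a real $b$.*

*Proof.* **Step 1: monodromy.** By (2), $\lambda\varphi=\Psi_+-\Psi_-$ is entire. Both $\Psi_\pm$ have jump $\varphi$ across $\mathbb R_+$ and grow at most logarithmically at $0$. Therefore
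$$
\Psi_\pm(z)=-\frac{\varphi(z)\log z}{2\pi i}+\text{an entire function}. \tag{5}
$$
Continue these functions to the Riemann surface of $\log z$, and write $\hat z=ze^{2\pi i}$. Then $\Psi_\pm(\hat z)=\Psi_\pm(z)-\varphi(z)$. Consequently
$$
a_+(z)=q\,a_+(\hat z)-\lambda^{-1}e^{-2iz^2}a_-(\hat z). \tag{6}
$$

**Step 2: behaviour at infinity.** For $|z|\ge1$ and $0<\arg z<2\pi$, Cauchy–Schwarz gives
$$
|a_\pm(z)|\lesssim|z|^{1/4}\operatorname{dist}(z,\mathbb R_+)^{-1/2}.
$$
By (6), this bound for $a_+$ persists for $-\pi/2<\arg z<0$. Near $\mathbb R_+$, apply the mean value property on discs of radius $|z|/2$. We obtain $a_+=O(|z|^{-1/4})$ for $-\pi/3\le\arg z\le11\pi/6$.

Put $f=z^sa_+$, so that $f=O(|z|^{3/4})$ in this sector. By (6),
$$
j(z):=f(z)-f(\hat z)=O(e^{-|z|^2})\qquad(-\pi/3\le\arg z\le-\pi/6).
$$
We use the classical Cauchy–Heine argument. Let $J$ be the Cauchy integral of $j$ along $\{re^{-i\pi/4}:r\ge1\}$. Since this ray can be deformed, $J=O(1/z)$ up to and slightly beyond both sides of it. The function $f-J$ has no jump in $|z|>1$ and is $o(|z|)$. Hence it is holomorphic at infinity.

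Applying the same argument to $\bar\varphi$, we get constants $\alpha_\pm$ with
$$
\begin{aligned}
\Psi_+&=e^{iz^2}z^{-s}\bigl(\alpha_++O(1/z)\bigr),&-\pi/4&\le\arg z\le7\pi/4,\\
\Psi_-&=e^{-iz^2}z^{-\bar s}\bigl(\alpha_-+O(1/z)\bigr),&\pi/4&\le\arg z\le9\pi/4 .
\end{aligned} \tag{7}
$$
These expansions hold in slightly wider sectors, so they may be differentiated. Since $(1+\lambda)\varphi(u)=\Psi_+(u)-\Psi_-(\hat u)$, we obtain the expansion in (4), with $A_\pm$ equal to $\alpha_\pm$ times nonzero constants.

**Step 3: Liouville's theorem.** Let $\tilde\varphi$ be another element of $N_\lambda$, and consider
$$
W=\Psi_+'\Psi_--\Psi_+\Psi_-',\qquad W_1=\Psi_+''\Psi_-'-\Psi_+'\Psi_-'',\qquad \Delta=\Psi_+\tilde\Psi_--\tilde\Psi_+\Psi_- .
$$
The monodromy acts on $(\Psi_+,\Psi_-)$ by a constant matrix of determinant $1$, so these functions are single-valued. By (5), $\Delta$ and $zW$ are entire, $W_1$ has at most a pole at $0$, and
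$$
(zW)(0)=\lambda\varphi(0)^2/2\pi i .
$$
Replacing $\Psi_-(z)$ by $\Psi_-(\hat z)$, and likewise for $\tilde\Psi_-$, multiplies each determinant by $q$. So (7) controls the determinants in every direction:
$$
zW=O(|z|^{2-2\sigma}),\qquad W_1=O(|z|^{3-2\sigma}),\qquad\Delta=O(|z|^{-2\sigma}).
$$

If $\varphi\ne0$, then $W=\lambda(\varphi'\Psi_--\varphi\Psi_-')\not\equiv0$, because by (5) $\Psi_-$ is not a multiple of $\varphi$. But $\alpha_+=\alpha_-=0$ would force $zW\to0$ at infinity, and hence $W\equiv0$. So the map $\varphi\mapsto(\alpha_+,\alpha_-)$ is injective.

Next, $\Delta\equiv0$ by Liouville's theorem, so $\alpha_+\tilde\alpha_-=\tilde\alpha_+\alpha_-$. Hence $\dim N_\lambda\le1$. As $K$ is real, we may take $\varphi$ real, and then $A_-=\bar A_+\ne0$.

Finally, let $\lambda>0$. Then $zW$ is a nonzero constant, so $\varphi(0)\ne0$. The functions $\Psi_\pm$, and hence $\varphi$, solve
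$$
y''+y'/z+ry=0,\qquad r=W_1/W.
$$
Here $r$ is a Laurent polynomial. It has at most a simple pole at $0$, because $\varphi(0)\ne0$. Substituting (7) gives $r=4z^2+4\nu+O(1/z)$ at infinity. This is (1), and $b=-\varphi'(0)/\varphi(0)$ is real. ∎

## 4. Proof of Theorem 1

By Lemma 4 and Proposition 5, the spectrum outside $[-1,0]$ consists of simple positive eigenvalues that can accumulate only at $0$. Neither $0$ nor $-1$ is an eigenvalue, by Lemma 4 and [7, proof of Proposition 3].

**Simplicity on $(-1,0)$.** We use a generalized eigenfunction expansion in the manner of Berezanskii. Let
$$
U:L^2(\mathbb R_+)\to\int^\oplus_{(-1,0)}H_\lambda\,d\mu(\lambda)
$$
be the spectral projection onto $(-1,0)$ followed by a spectral representation. By Lemma 4(a), $UB(1+B)(1+u)^{-1/4}$ is Hilbert–Schmidt, so it has a square-integrable kernel. Thus there are $H_\lambda$-valued functions $\Phi_\lambda$, with $(1+u)^{-1/4}\Phi_\lambda\in L^2$, such that
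$$
(Ug)(\lambda)=\int_0^\infty g(u)\Phi_\lambda(u)\,du\quad\mu\text{-a.e.}\qquad\text{whenever }(1+u)^{1/4}g\in L^2 .
$$

Let $g$ run over the indicators of bounded intervals with rational endpoints. Then $Bg=O((1+u)^{-1})$, so the formula also applies to $Bg$. From $UBg=\lambda Ug$ and Fubini's theorem, every component of $\Phi_\lambda$ lies in $N_\lambda$ for a.e. $\lambda$. The vectors $(Ug)(\lambda)$ span a dense subspace of $H_\lambda$ for a.e. $\lambda$. By Proposition 5, we may therefore take $H_\lambda=\mathbb C$, with $\Phi_\lambda$ satisfying (4) for $\sigma=\frac12$.

**Absolute continuity.** Let $g_{\kappa,L}=e^{-iu^2}u^{-1/2-i\kappa}1_{[1,e^L]}$, so that $\|g_{\kappa,L}\|^2=L$. By (4) and one integration by parts,
$$
\int g_{\kappa,L}\Phi_\lambda\,du=A_+(\lambda)\int_0^Le^{i(\nu(\lambda)-\kappa)t}dt+O_\lambda(1),
$$
uniformly for $L\ge1$ and $|\kappa-\nu(\lambda)|\le1$.

Let $S_m$ be the set of $\lambda$ for which the left side has modulus at least $L/m$ whenever $L\ge m$ and $|\kappa-\nu(\lambda)|\le1/L$. Since $A_+(\lambda)\ne0$, the sets $S_m$, $m\in\mathbb N$, cover $\mu$-almost all of $(-1,0)$. The inequality $\|Ug\|\le\|g\|$ gives
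$$
\mu\bigl(S_m\cap\{|\nu(\lambda)-\kappa|\le1/L\}\bigr)\le m^2/L\qquad(L\ge m,\ \kappa\in\mathbb R).
$$
The map $\nu:(-1,0)\to\mathbb R$ is a diffeomorphism. So each $\mu|_{S_m}$ is absolutely continuous, and hence so is $\mu$.

**Infinitely many eigenvalues.** Suppose there are only finitely many, with real normalized eigenfunctions $f_n$. Then the entire kernel
$$
\sum_n\lambda_nf_n(u)f_n(v)-K(u,v)
$$
is positive semidefinite on $(0,\infty)$. Taking finite differences, its matrix of Taylor coefficients at $(1,1)$ is positive semidefinite. Hence the kernel is positive semidefinite on all of $\mathbb R$.

Since $K(-u,-v)=-K(u,v)$, the kernel $K(u,v)+\sum\lambda_nf_n(-u)f_n(-v)$ is positive semidefinite on $(0,\infty)$. So $\langle Bg,g\rangle\ge0$ on a subspace of finite codimension in $C_c(0,\infty)$. This contradicts $[-1,0]\subset\operatorname{spec}B$. ∎

## 5. Proof of Theorem 2

Fix $\nu>0$, and write $\lambda=\lambda(\nu)$ and $D=D_\nu$.

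### 5.1. The function $D$

For $\operatorname{Re}z>\frac14$, Gauss's integral for the digamma function gives
$$
-\frac{G'(z)}{G(z)}=\int_0^\infty\frac{e^{-(z-1/4)t}}{2\cosh(t/4)}\,dt,\qquad\text{so}\qquad\Bigl|\frac{G'(z)}{G(z)}\Bigr|\le\frac1{2\operatorname{Re}z-\frac12}.
$$
In particular, $G(z)\sqrt{z-1/4}$ increases to $1$ along the real axis. The beta integral gives $|G(z)|\le G(\operatorname{Re}z)$. Therefore, for $\operatorname{Re}z\ge0$ and integers $k\ge0$,
$$
|\varepsilon(z)|\le2^{-1/2}(\operatorname{Re}z+\tfrac12)^{-3/2},\qquad|\arg\varepsilon(k)|\le\frac{\nu}{k+\frac12}. \tag{8}
$$

Define
$$
x_{-1}=0,\qquad x_0=1,\qquad x_{k+1}=x_{k-1}+\beta\varepsilon(k)x_k. \tag{9}
$$
Expanding in powers of $\beta$ gives $D=\lim_n(x_{2n}-x_{2n+1})$. By induction,
$$
|x_k|+|x_{k+1}|\le\prod_{j\ge0}(1+|\beta\varepsilon(j)|). \tag{10}
$$
Hence $D$ has order at most $2/3$. By Hadamard's theorem its zeros $b_n$, with $\beta_n=(1-i)b_n/2$, satisfy
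$$
D(b)=\prod_n(1-b/b_n),\qquad\sum_n\frac1{\beta_n}=\sum_{k\text{ even}}\varepsilon(k). \tag{11}
$$

### 5.2. The Fourier transform of $e^{-iu^2}\varphi_b$

The standard theory of irregular singular points, applied to (1), gives a differentiable expansion
$$
\varphi_b=A_+(b)\,e^{iu^2}u^{-s}(1+O(1/u))+A_-(b)\,e^{-iu^2}u^{-\bar s}(1+O(1/u))
$$
for $-\pi/4\le\arg u\le0$. Here $A_-(b)=\overline{A_+(\bar b)}$.

All solutions of the differential equation are square integrable at both $0$ and $\infty$. By Weyl's limit-circle theory, $b\mapsto\varphi_b$ is an entire $L^2$-valued function. Moreover, imposing $u\varphi'\to0$ at $0$ and a self-adjoint condition at $\infty$ gives an operator with compact resolvent, whose eigenfunctions are among the $\varphi_b$. So **the $\varphi_b$ span a dense subspace of $L^2(\mathbb R_+)$.**

The function $w=e^{-iu^2}\varphi_b$ solves $(uw')'+4iu(uw'+sw)+bw=0$. For $\xi>0$ put
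$$
\psi_b(\xi)=\int_0^\infty w(u)e^{-i\xi u}du .
$$
By Jordan's lemma, the path may be rotated to $\arg u=-\pi/4$. This continues $\psi_b$ to the sector $-3\pi/4<\arg\xi<\pi/4$. On closed subsectors, Watson's lemma gives $\psi_b=1/(i\xi)+O(\xi^{-2})$ and $\psi_b'=O(\xi^{-2})$ at infinity. Transforming the equation for $w$ gives
$$
4(\xi\psi')'+i(4\nu-\xi^2)\psi'+(b-i\xi)\psi=0. \tag{12}
$$

The Frobenius exponents of (12) at $0$ are $0$ and $-i\nu$. Hence
$$
\psi_b(\xi)=F(b)f_0(\xi)+C(b)\,\xi^{-i\nu}f_1(\xi), \tag{13}
$$
where $f_0,f_1$ are entire and equal to $1$ at $0$. On the rotated ray, $w=A_+u^{-s}+O(u^{-2})$. As $\xi\downarrow0$, this gives
$$
\xi\psi_b'=-A_+\Gamma(1+i\nu)(i\xi)^{-i\nu}+o(1).
$$
Therefore
$$
C(b)=\Gamma(i\nu)e^{\pi\nu/2}A_+(b),\qquad\text{where}\quad|\Gamma(i\nu)|^2e^{\pi\nu}=2\pi(1+\lambda)/\nu. \tag{14}
$$

**Lemma 6.** *$F$ is a nonzero constant multiple of $D$.*

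*Proof.* By (12), the function $\eta(t)=e^{-t^2}\psi_b((2-2i)t)$ solves
$$
t\eta''+(2-s+2t^2)\eta'+(\beta+2(2-s)t)\eta=0 .
$$
Its moments $m(z)=\int_0^\infty t^z\eta\,dt$ therefore satisfy
$$
z(z+s-1)\,m(z-1)+\beta m(z)=2(z+s)\,m(z+1)\qquad(z>0).
$$
By (13), $z\,m(z-1)\to F(b)$ as $z\downarrow0$. Thus
$$
(s-1)F(b)=2s\,m(1)-\beta m(0).
$$

For $\beta=0$ the recurrence is solved by $m_0(z)=\Gamma(\frac{z+1}2)G(\frac{z+s}2)$. This function satisfies
$$
m_0(k)\sim\Gamma(k/2),\qquad m_0(k)=2(k+s)\,\varepsilon(k)\,m_0(k+1).
$$
Since $\eta\sim e^{-t^2}/((2+2i)t)$ at infinity, $y_k:=4(1+i)m(k)/m_0(k)$ tends to $1$. It obeys the recurrence in (9) for $k\ge1$.

Hence $(-1)^k(x_ky_{k+1}-x_{k+1}y_k)$ is independent of $k\ge0$. Its limit is $D(b)$. Its value at $k=0$ is
$$
y_1-\beta\varepsilon(0)y_0=\frac{2(1+i)(s-1)}{s\,m_0(1)}\,F(b).\qquad∎
$$

### 5.3. The Bézout identity

Write $F^*(b)=\overline{F(\bar b)}$.

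**Proposition 7.** *For all $b,c\in\mathbb C$, with the right side extended by continuity to $b=\bar c$,*
$$
\langle(B-\lambda)\varphi_b,\varphi_c\rangle=\frac{2\nu}\pi\cdot\frac{F(b)\overline{F(c)}-F^*(b)\overline{F^*(c)}}{i(\bar c-b)} . \tag{15}
$$

*Proof.* Lagrange's identity for (1) gives
$$
(\bar c-b)\langle\varphi_b,\varphi_c\rangle=\bigl[u(\varphi_b'\bar\varphi_c-\varphi_b\bar\varphi_c')\bigr]_0^\infty=4i\bigl(A_+(b)\overline{A_+(c)}-A_-(b)\overline{A_-(c)}\bigr). \tag{16}
$$
For (12) it gives, using (13) at the lower limit,
$$
\begin{aligned}
(\bar c-b)\int_0^\infty\psi_b\bar\psi_c\,d\xi&=\bigl[4\xi(\psi_b'\bar\psi_c-\psi_b\bar\psi_c')+i(4\nu-\xi^2)\psi_b\bar\psi_c\bigr]_0^\infty\\
&=-i-4i\nu\bigl(F(b)\overline{F(c)}-C(b)\overline{C(c)}\bigr).
\end{aligned}
$$
By Plancherel's theorem, the integral equals $2\pi\langle X\varphi_b,\varphi_c\rangle$. Using (14), and then $Yf=\overline{X\bar f}$, we obtain
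$$
\begin{aligned}
(\bar c-b)\langle X\varphi_b,\varphi_c\rangle&=-\frac i{2\pi}-\frac{2i\nu}\pi F(b)\overline{F(c)}+4i(1+\lambda)A_+(b)\overline{A_+(c)},\\
(\bar c-b)\langle Y\varphi_b,\varphi_c\rangle&=\frac i{2\pi}+\frac{2i\nu}\pi F^*(b)\overline{F^*(c)}-4i(1+\lambda)A_-(b)\overline{A_-(c)}.
\end{aligned}
$$
Add these, subtract $1+\lambda$ times (16), and use (3). ∎

### 5.4. Counting

**Part (a).** If $F(b)=F^*(b)=0$, then (15) and density give $B\varphi_b=\lambda\varphi_b$. This applies to every real zero of $F$. By Proposition 5, it also shows that $F$ and $F^*$ have no common non-real zero.

Conversely, let $\lambda$ be an eigenvalue. By Proposition 5 its eigenfunction is $\varphi_b$ with $b$ real. If $F(b)\ne0$, then (15) makes $F^*$ a unimodular multiple of $F$. The right side of (15) then vanishes for all pairs of arguments, so $B=\lambda I$, which is false.

**Part (b).** Let $n_B$ be the number of eigenvalues above $\lambda$, and $n_F$ the number of zeros in the lower half-plane.

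Denote the last fraction in (15) by $\mathcal K_F(b,c)$. Direct calculation gives
$$
\mathcal K_{fg}=f(b)\overline{f(c)}\,\mathcal K_g+g^*(b)\overline{g^*(c)}\,\mathcal K_f,\qquad\mathcal K_{1-b/b_n}=2\operatorname{Im}(1/b_n).
$$
So the kernel of each partial product in (11) is a sum of rank-one Hermitian kernels, of which at most $n_F$ are positive. Passing to the limit, every finite matrix $(\mathcal K_F(c_j,c_k))$ has at most $n_F$ positive eigenvalues. By density, $n_B\le n_F$.

Now let $\ell$ be a nonzero finite linear combination of the functionals $f\mapsto f^{(r)}(b_n)$, where $\operatorname{Im}b_n<0$ and $r$ is less than the multiplicity of $b_n$. Then $\ell$ annihilates all multiples of $F$. For $b,c$ in the lower half-plane,
$$
\frac1{i(b-\bar c)}=\int_0^\infty e^{-ibt}\,\overline{e^{-ict}}\,dt .
$$
Applying $\ell$ in the variable $b$, put $g=\ell(\varphi_b)$. Then (15) gives
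$$
\langle(B-\lambda)g,g\rangle=\frac{2\nu}\pi\int_0^\infty\bigl|\ell\bigl(F^*(b)e^{-ibt}\bigr)\bigr|^2dt .
$$
This is positive, because $F^*(b_n)\ne0$ and the functions $t^re^{-ib_nt}$ are linearly independent. Hence $n_B\ge n_F$. ∎

## 6. Proof of Theorem 3

We locate one zero of $D_\nu$ accurately, and use (11) to show that all other zeros lie in the upper half-plane.

### 6.1. A priori location of the zeros

**Lemma 8.** *Let $0.524\le\nu\le0.525$ and $D_\nu(b)=0$. Then $-3\pi/4\le\arg\beta<0$. If also $\operatorname{Im}b\le0$, that is, $\arg\beta\le-\pi/4$, then $|\beta|<5$.*

*Proof.* By Lemma 6 and (13), a multiple $h$ of $t^{i\nu}e^{-t^2/2}\psi_b((2-2i)t)$ is entire with $h(0)=1$. It has Gaussian decay on rays with $|\arg t|<\pi/4$. By (12),
$$
th''+sh'=Vh,\qquad V=t^3-i\nu t-\beta .
$$
Thus, for $t>0$,
$$
(th'\bar h)'=t|h'|^2+i\nu h'\bar h+V|h|^2. \tag{17}
$$
Integrating the imaginary part gives $\int_0^\infty\operatorname{Im}V\,|h|^2dt=\nu/2$.

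The same identity holds on the ray $t=re^{i\theta}$, with $V$ replaced by $e^{4i\theta}r^3-i\nu e^{2i\theta}r-\beta e^{i\theta}$. For $-\pi/4<\theta\le0$, the first two terms have nonpositive imaginary part. So $\operatorname{Im}(\beta e^{i\theta})<0$ for all such $\theta$, which proves the first claim.

Now suppose that $\beta=|\beta|e^{-i\vartheta}$, with $|\beta|\ge5$ and $45^\circ\le\vartheta\le135^\circ$. Put $\rho=|h|^2$ and $T=|\operatorname{Im}\beta|/\nu$, so that $T\ge1.34|\beta|\ge6.7$. The identity above reads
$$
\int_0^\infty(T-t)\rho\,dt=\tfrac12. \tag{18}
$$

*The range $t\ge T/2$.* Here the real part of (17) gives
$$
(t\rho')'\ge2\Bigl(\operatorname{Re}V-\frac{\nu^2}{4t}\Bigr)\rho\ge t^3\rho .
$$
Multiply by $(t-T/2)^2$ and integrate by parts twice:
$$
\int_{T/2}^\infty\bigl[4t-T-t^3(t-T/2)^2\bigr]\rho\,dt\ge0 .
$$
The bracket is at most $8(T-t)$. This is clear for $t\le3T/4$, and for larger $t$ it follows from $t^3(t-T/2)\ge12$. Hence this range contributes a nonnegative amount to (18), and so
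$$
\int_0^{1/|\beta|}(T-t)\rho\,dt\le\tfrac12. \tag{19}
$$

*The range $t\le1/|\beta|$.* Write $h(r/|\beta|)=\sum h_kr^k$. Then $h_0=1$ and
$$
(k+1)(k+s)h_{k+1}=-e^{-i\vartheta}h_k-i\nu|\beta|^{-2}h_{k-1}+|\beta|^{-4}h_{k-3}.
$$
So $h_1=-e^{-i\vartheta}/s$, and $h_2$ is within $0.0051$ of $e^{-2i\vartheta}/(2s(s+1))$. Further,
$$
|h_3|<0.0261,\qquad|h_4|<0.0021,\qquad\sum_{k\ge5}|h_k|<0.0002 .
$$
We have $1/|s|<0.8858$ and $1/|2s(s+1)|<0.2143$. Also $-\arg s\in(27.6^\circ,27.7^\circ)$ and $-\arg(s(s+1))\in(42.3^\circ,42.5^\circ)$. Hence $\operatorname{Re}h(r/|\beta|)\ge1-(d+0.034)r$ for $0\le r\le1$, where one may take:

- for $\vartheta\le65^\circ$: $d=0.8858\cos17.3^\circ<0.846$;
- for $65^\circ\le\vartheta\le75^\circ$: $d=0.8858\cos37.3^\circ+0.2143\sin17.7^\circ<0.78$;
- for $\vartheta\ge75^\circ$: $d=0.8858\cos47.3^\circ+0.2143<0.82$.

In all cases $|h(r/|\beta|)|\ge1-0.88r$. So the left side of (19) is at least
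$$
\int_0^1(1.34-0.04r)(1-0.88r)^2dr>0.502 ,
$$
a contradiction. ∎

### 6.2. A polynomial approximation with an error bound

We extract the oscillating part of $x_k$ by a weighted alternating sum, in the spirit of [3]. Put
$$
\gamma_k=\binom{13}{k-1}\binom{k+11}{k-1},\qquad S=\sum_{k=1}^{14}\gamma_k=830764794,\qquad p(b)=\frac1S\sum_{k=1}^{14}(-1)^k\gamma_kx_k .
$$

**Lemma 9.** *On $|\beta|<1.14$ there is a holomorphic function $M$ without zeros such that $|p-\frac12MD_\nu|<1.6\cdot10^{-8}$, provided $|\varepsilon(0)|\le1.15$.*

*Proof.* By (8) and convexity, $\sum_{j\ge1\text{ odd}}|\varepsilon(z+j)|\le(2\operatorname{Re}z+1)^{-1/2}$. By the contraction principle, the equations
$$
y_\pm(z)=1\mp\beta\sum_{j\ge1\text{ odd}}\varepsilon(z+j)\,y_\pm(z+j)
$$
have bounded solutions on $\operatorname{Re}z\ge\frac12$, holomorphic in $z$ and $\beta$. They satisfy
$$
|y_\pm(z)-1|\le\frac{\tau}{1-\tau},\qquad\tau=\frac{1.14}{\sqrt{2\operatorname{Re}z+1}} .
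$$
This bound is below $4.2$ everywhere, and below $0.76$ for $\operatorname{Re}z\ge3$.

The sequences $y_+(k)$ and $(-1)^ky_-(k)$ are independent solutions of the recurrence in (9). Comparing limits gives
$$
x_k=E\,y_+(k)+\tfrac12D_\nu(b)\,(-1)^ky_-(k)\qquad(k\ge1),
$$
where $E=\frac12\lim(x_k+x_{k+1})$. By (8), $\sum_{k\ge1}|\varepsilon(k)|\le\sqrt2$. So (10) gives
$$
|E|\le\tfrac12(1+1.14\cdot1.15)e^{1.14\sqrt2}<5.8 .
$$

Take $M=S^{-1}\sum\gamma_ky_-(k)$. Then $|M-1|\le0.76+4.2\cdot170/S<1$, and
$$
p-\tfrac12MD_\nu=\frac ES\sum_{k=1}^{14}(-1)^k\gamma_k\,y_+(k).
$$
We estimate this sum by a Nörlund–Rice integral. The function
$$
R(z)=13\,\frac{z(z+1)\cdots(z+11)}{(z-1)(z-2)\cdots(z-14)}
$$
is $O(z^{-2})$ and has residue $(-1)^k\gamma_k$ at $z=k$. The residues sum to zero, so we may replace $y_+$ by $y_+-1$. On the line $z=\frac12+it$,
$$
|R(z)|=\frac{13}{|z-13||z-14|}\le\frac{13}{12.5^2+t^2}.
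$$
The residue theorem bounds the sum by $4.2\cdot13/25$. Finally, $5.8\cdot4.2\cdot0.52/S<1.6\cdot10^{-8}$. ∎

### 6.3. Two evaluations

We use the following two points. The last column is obtained by evaluating the gamma functions in the definition of $\varepsilon$.

| | $\nu$ | $b_0$ | $\varepsilon(0)$ |
|---|---|---|---|
| I | $0.52459235$ | $1.60853808+2.3\cdot10^{-7}i$ | $0.9084899124+0.6954731733i$ |
| II | $0.52459260$ | $1.60853836-2.8\cdot10^{-7}i$ | $0.9084895899+0.6954732884i$ |

The other coefficients follow from $\varepsilon(k-1)\varepsilon(k)=1/(2k(k-i\nu)^2)$. Recurrence (9) and its derivative in $b$ give the next table. The values of $x_k$ are accurate to $2\cdot10^{-9}$. The last column is accurate to $10^{-3}$ at both points.

| $k$ | $\gamma_k$ | $x_k$ at I | $x_k$ at II | $b\,\partial_bx_k$ |
|---|---|---|---|---|
| 1 | 1 | 1.290017876 − 0.171322584i | 1.290017879 − 0.171322671i | 1.290 − 0.171i |
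| 2 | 169 | 1.417349676 − 0.288315352i | 1.417349666 − 0.288315495i | 0.835 − 0.577i |
| 3 | 7098 | 1.488406692 − 0.369924030i | 1.488406665 − 0.369924215i | 1.562 − 0.553i |
| 4 | 130130 | 1.533981638 − 0.430241688i | 1.533981596 − 0.430241898i | 1.062 − 0.883i |
| 5 | 1301300 | 1.565913498 − 0.476972506i | 1.565913442 − 0.476972740i | 1.663 − 0.772i |
| 6 | 7963956 | 1.589677173 − 0.514499844i | 1.589677106 − 0.514500093i | 1.166 − 1.070i |
| 7 | 31855824 | 1.608147891 − 0.545479649i | 1.608147813 − 0.545479913i | 1.714 − 0.916i |
| 8 | 86465808 | 1.622981608 − 0.571614759i | 1.622981521 − 0.571615033i | 1.227 − 1.197i |
| 9 | 162123390 | 1.635200959 − 0.594049680i | 1.635200864 − 0.594049965i | 1.745 − 1.020i |
| 10 | 210159950 | 1.645472831 − 0.613584297i | 1.645472729 − 0.613584589i | 1.266 − 1.292i |
| 11 | 184940756 | 1.654251513 − 0.630796110i | 1.654251404 − 0.630796411i | 1.766 − 1.099i |
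| 12 | 105462084 | 1.661857726 − 0.646113631i | 1.661857611 − 0.646113936i | 1.294 − 1.366i |
| 13 | 35154028 | 1.668524724 − 0.659862290i | 1.668524604 − 0.659862602i | 1.781 − 1.162i |
| 14 | 5200300 | 1.674426475 − 0.672294231i | 1.674426349 − 0.672294547i | 1.315 − 1.425i |

The weights $\gamma_k/S$ sum to $1$, so forming $p$ does not amplify rounding errors. At both points the table gives
$$
|p(b_0)|<5\cdot10^{-9},\qquad|b_0\,p'(b_0)+0.246+0.115i|<0.002 .
$$
In particular, $|p'(b_0)|>0.16$.

By (10), $|p|<50$ on $|b-b_0|\le1$. So on the circle $|b-b_0|=2\cdot10^{-7}$, the terms of order two and higher in the Taylor series of $p$ total less than $10^{-11}$. On this circle Lemma 9 gives
$$
\bigl|\tfrac12MD_\nu-p'(b_0)(b-b_0)\bigr|<2.2\cdot10^{-8}<3.2\cdot10^{-8}<|p'(b_0)(b-b_0)| .
$$
By Rouché's theorem, $D_\nu$ has a zero $b_*$ with $|b_*-b_0|<2\cdot10^{-7}$. Thus $\operatorname{Im}b_*>0$ in case I, and $\operatorname{Im}b_*<0$ in case II.

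### 6.4. Conclusion

In case II, Theorem 2(b) gives
$$
c_{BM}>\lambda(0.52459260)=0.03845053\ldots
$$

In case I, (8) and (11) give
$$
\sum_n\operatorname{Im}\frac1{\beta_n}\le0.6955+\frac{0.525}{\sqrt2}\Bigl(2.5^{-5/2}+\tfrac13\,3.5^{-3/2}\Bigr)<0.753 .
$$
Every term on the left is positive by Lemma 8, and $b_*$ contributes more than $0.621$. A zero with $\operatorname{Im}b\le0$ would, by Lemma 8, contribute more than $1/(5\sqrt2)>0.141$. Since $0.621+0.141>0.753$, there is no such zero. By Theorems 1 and 2,
$$
c_{BM}<\lambda(0.52459235)=0.03845059\ldots\qquad∎
$$
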